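\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mv}{\rightsquigarrow}

\begin{document}

\title{Hurwitz moves and equivariant embeddings of rational balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owens obtained several families of embeddings of rational homology balls, among them those of Khodorovskiy and Park-Park-Shin, as branched double covers of inclusions between surfaces in the 4-ball. We derive all of these inclusions from one isotopy, which carries a half-twisted band through a braid and whose effect is computed by a $2\times2$ matrix.
\end{abstract}

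\maketitle

\section{Introduction}
\label{sec:intro}

For coprime integers $p>q\ge1$, the lens space $L(p^2,pq-1)$ bounds the rational homology ball $B_{p,q}$. These balls are the building blocks of the rational blow-down, which goes back to Fintushel and Stern \cite{fs}, and so it is natural to ask which 4-manifolds contain them. Khodorovskiy \cite{kho} found some of them in disk bundles over the sphere by Kirby calculus, and Park-Park-Shin \cite{pps} found all of them in linear plumbings by means of the minimal model program.

Owens \cite{owens} strengthened these results to statements about surfaces. The ball $B_{p,q}$ is the double cover of $B^4$ branched along a ribbon surface $\Delta_{p,q}$, due to Casson and Harer \cite{ch}, whose boundary is the two-bridge link $K_{p,q}=S(p^2,pq-1)$. One calls $F_1$ a \emph{sublevel surface} of $F_2$ if, after an isotopy, $F_2$ meets a smaller concentric 4-ball in a copy of $F_1$. We write this as $F_1\prec F_2$. It gives an equivariant embedding of the branched double covers.

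We now state the five main theorems of \cite{owens}, in their equivariant forms and with the same numbering. Let $V_{-a}$ be the disk bundle over $S^2$ with Euler number $-a$. Let $F_{-a}$ be the pushed-in unknotted band with $a$ half twists whose branched double cover is $V_{-a}$, and let $P_-=F_{-1}$.

\begin{maintheorem}[Khodorovskiy, Owens]
\label{thm:one}
If $p>1$ then $\Delta_{p,1}\prec F_{-p-1}$, and hence $B_{p,1}\hookrightarrow V_{-p-1}$.
\end{maintheorem}

\begin{maintheorem}[Khodorovskiy, Owens]
\label{thm:two}
Let $p>1$. If $p$ is odd then $\Delta_{p,1}\prec F_{-4}$, and hence $B_{p,1}\hookrightarrow V_{-4}$. If $p$ is even then $\Delta_{p,1}\prec\Delta_{2,1}\natural P_-$, and hence $B_{p,1}\hookrightarrow B_{2,1}\#\overline{\CP^2}$.
\end{maintheorem}

Write $p/q=[a_1,\dots,a_k]=a_1-1/[a_2,\dots,a_k]$ with all $a_i\ge2$. The $\delta$-half linear chain $Z_{p,q}$ is the negative-definite linear plumbing associated to $[a_1,\dots,a_{k-1},a_k+1]$. Its branch surface $F^\delta_{p,q}$ is the pushed-in black surface of the corresponding alternating two-bridge diagram.

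\begin{maintheorem}[Park-Park-Shin, Owens]
\label{thm:three}
For all coprime $p>q\ge1$ we have $\Delta_{p,q}\prec F^\delta_{p,q}$, and hence $B_{p,q}\hookrightarrow Z_{p,q}$.
\end{maintheorem}

\begin{maintheorem}[Owens, for $q=1$]
\label{thm:four}
For all coprime $p>q\ge1$ we have $\Delta_{p^2,pq-1}\prec\Delta_{p,q}\natural P_-$, and hence
$$B_{p^2,pq-1}\hookrightarrow B_{p,q}\#\overline{\CP^2}.$$
\end{maintheorem}

\begin{maintheorem}[Owens]
\label{thm:five}
Let $F(n)$ denote the Fibonacci numbers, with $F(0)=0$ and $F(1)=1$. For all $n\ge0$ we have $\Delta_{F(2n+2),F(2n)}\prec P_-$, and hence
$$B_{F(2n+2),F(2n)}\hookrightarrow\overline{\CP^2}.$$
\end{maintheorem}

Here $\Delta_{1,0}$ is the trivial disk. When $p$ is even $\Delta_{p,q}$ has two components, and we prove Theorems \ref{thm:two} and \ref{thm:four} with $P_-$ summed onto either one. For general $q$, the embedding of 4-manifolds in Theorem \ref{thm:four} is due to Park-Shin-Urz\'ua \cite{psu}.

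The aim of this note is to give one short proof of all five theorems. In \cite{owens}, Theorem \ref{thm:three} is proved by adding bands to $\Delta_{p,q}$ and identifying the result with $F^\delta_{p,q}$, by band slides and induction over the Stern-Brocot tree. Theorems \ref{thm:two}, \ref{thm:four} and \ref{thm:five} each have their own sequence of diagrams. We work in the opposite direction and start from the larger surface. Each of its bands lies along an arc in a four-pointed bridge sphere, and so has a slope. The surface $\Delta_{p,q}$ is given by a single band of slope $(p,q)$. Carrying a band through a braid multiplies its slope by a matrix, and this is all that we need. For instance, Theorem \ref{thm:three} follows by carrying the last band of $F^\delta_{p,q}$ to the other end of the diagram and forgetting the remaining bands.

The ingredients have been used before. Carrying one band past another is the Hurwitz move, or slide, of Rudolph's braided surfaces \cite{rudolph}; see Yasuda \cite{yasuda} for surfaces in plat form. The closest earlier work is that of Lisca and Parma \cite{lp}, who apply Hurwitz moves to 2-handles attached along curves in a Heegaard torus. They recover the Fibonacci embeddings of 4-manifolds in this way, and our setting is the quotient of theirs by the elliptic involution. The recursions in our proofs of Theorems \ref{thm:two} and \ref{thm:four} are instances of the Mori sequences used in \cite{psu}, which Evans and Urz\'ua \cite{eu} interpret as almost toric mutations. Those three papers construct embeddings of 4-manifolds. What we add is the observation that the branch surfaces of \cite{owens} are already in a position where Hurwitz moves apply. This gives the stronger equivariant statements with no birational or symplectic geometry and no sequences of diagrams. We use the definitions of \cite{owens} but none of its results. We do not revisit its final section, which shows that the embeddings are simple in Khodorovskiy's sense.

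\section{Rational slopes and level bands}
\label{sec:bands}

In this section we describe the bands we will use and the isotopy which moves them.

An unlink in $S^3$ with a set of disjoint bands attached determines a ribbon surface in $B^4$. The components of the unlink give the minima and the bands give the saddles. We use three standard properties of this description (see for example \cite{swenton}).
\begin{enumerate}[(B1)]
\item The saddles may be taken in any order. Thus forgetting some of the bands gives a sublevel surface.
\item We may perform all the band moves but one, and then isotope the remaining band with its ends on the resulting link. This changes the surface by an isotopy.
\item If a surface embedded in $S^3$ is a union of disjoint disks and bands, then its push-in is determined by these bands and the boundary of the disks.
\end{enumerate}

Let $\Sigma$ be the 2-sphere obtained as the quotient of the torus $\rr^2/2\zz^2$ by $-1$, and mark the four points which come from $\zz^2$. A \emph{slope} is a primitive vector $v\in\zz^2$, considered up to sign. The segments from $m$ to $m+v$, for $m\in\zz^2$, project to two disjoint arcs which join the marked points in pairs. These, and arcs isotopic to them, are the arcs of slope $v$. A half twist about either arc lifts to a Dehn twist of the torus along $v$ (cf.\ \cite[\S2.2.5]{fm}). It therefore acts on slopes by
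\begin{equation}
\label{eq:twist}
T_v^{\,\varepsilon}(z)=z+\varepsilon\det(z,v)\,v,
\end{equation}
where $\varepsilon=\pm1$ records its handedness. We call $\varepsilon$ the sign of the half twist. Two slopes will have names:
$$e=(1,0),\qquad u=(0,1).$$

Identify the complement of two points in $S^3$ with $\Sigma\times\rr$, with $\rr$ running from left to right. Let $A\subset\Sigma$ be the union of the two arcs of slope $u$. The \emph{plat} of a braid in $\Sigma\times[0,1]$, based at the marked points, is its union with the four \emph{caps} $A\times\{0,1\}$. The plat of the trivial braid is the two-component unlink
$$O=\partial(A\times[0,1]).$$
A braid $\beta$, followed from its right end to its left, is the trace of an isotopy of $\Sigma$. The final map of the isotopy acts on slopes, and we write this action as $v\mapsto\beta v$. With this convention $(\beta\beta')v=\beta(\beta'v)$.

Let $\alpha$ be an arc of slope $v$, and let $J$ be a short interval over which the braid is constant. Adding a half twist to the flat band $\alpha\times J$ gives a \emph{level band of slope $v$}. Its band move inserts a half twist about $\alpha$ into the braid, and the sign of the band is the sign of that half twist.

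\begin{lemma}
\label{lem:carry}
A level band of slope $v$ just to the right of a braid $\beta$ is isotopic, with its ends moving along $\beta$, to a level band of slope $\beta v$ and the same sign just to the left of $\beta$.
\end{lemma}

\begin{proof}
Move the band leftwards, while applying the isotopy of $\Sigma$ whose trace is $\beta$.
\end{proof}

We refer to this as \emph{carrying} the band through $\beta$.

A ribbon surface has \emph{type} $R[v_1^{\varepsilon_1},\dots,v_n^{\varepsilon_n}]$ if it is isotopic to one given by $O$ together with level bands of slopes $v_i$ and signs $\varepsilon_i$, listed from left to right. Positive signs are omitted. The type does not record which of the two arcs of each slope is used. We write $R\mv R'$ if every surface of type $R$ also has type $R'$.

\begin{lemma}
\label{lem:moves}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Up to isotopy there is only one surface of type $R[v^\varepsilon]$.
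\item $R[v_1^{\varepsilon_1},\dots,v_n^{\varepsilon_n}]\mv R[(T_uv_1)^{\varepsilon_1},\dots,(T_uv_n)^{\varepsilon_n}]$.
\item {\upshape(Hurwitz moves)} We have
$$R[v^\varepsilon,z^\eta]\mv R[(T_v^{\,\varepsilon}z)^\eta,v^\varepsilon]
\quad\text{and}\quad
R[v^\varepsilon,z^\eta]\mv R[z^\eta,(T_z^{-\eta}v)^\varepsilon].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an orientation-preserving diffeomorphism of $\Sigma$ with $f(A)=A$. Since $f$ is isotopic to the identity of the unmarked sphere, there is an isotopy of $S^3$ whose final map is $f\times\mathrm{id}$ on $\Sigma\times[0,1]$. This map preserves $O$ and takes level bands to level bands of the same sign.

Translations by $\zz^2$ induce such maps $f$. They preserve every slope and permute the marked points transitively, so one of them exchanges the two arcs of slope $v$. This proves (i). For (ii), take $f$ to be the positive half twist about a component of $A$.

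For the first move in (iii), perform the left band move and carry the right band through the resulting half twist. By (B2) the surface is unchanged. For the second, perform the right band move and carry the left band rightwards.
\end{proof}

In view of (i) we also use $R[v^\varepsilon]$ to denote the surface itself.

\section{Braid words and rational balls}
\label{sec:words}

In this section we express the surfaces of the introduction in terms of level bands.

Number the marked points $(0,1)$, $(0,0)$, $(1,0)$, $(1,1)$ from 1 to 4. Consecutive points are joined by arcs of slopes $u$, $e$, $u$, and we draw plats so that the positive half twists about these arcs are the usual generators $\sigma_1,\sigma_2,\sigma_3$. Put $x=\sigma_2$ and $y=\sigma_1^{-1}$. By \eqref{eq:twist} these act on slopes by the matrices
$$x=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
y=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
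A power of $y$ at the right end of a plat can be \emph{untwisted}, by rotating a cap, without disturbing any bands to its left.

For $p/q=[a_1,\dots,a_k]$ with all $a_i\ge2$, set
$$w=w_{p,q}=xy^{a_1-2}\,xy^{a_2-2}\cdots xy^{a_k-2}.$$
In a plat diagram, colour black the regions between strands 1 and 2 and between strands 3 and 4. The plat of $wx$ is alternating. Its white regions are the outer region and a chain of $k$ regions between consecutive letters $x$, of which the $i$th meets $a_i$ crossings. This is the standard diagram of $S(p,q)$ used in \cite{owens}. To match the convention there, we orient $S^3$ so that the plat $S(3,1)$ of $xyx$ is the left-handed trefoil.

\begin{lemma}
\label{lem:slope}
The slopes $wye$ and $wxu$ are both equal to $(p,q-p)$.
\end{lemma}

\begin{proof}
We have
$$y^{-1}wy=\prod_{i=1}^k y^{-1}xy^{a_i-1}
=\prod_{i=1}^k\begin{pmatrix}a_i&-1\\1&0\end{pmatrix},$$
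and the first column of this product is $(p,q)$ by the definition of the continued fraction. Thus $wye=y(p,q)=(p,q-p)$. Finally $xu=-ye$.
\end{proof}

The surface $\Delta_{p,q}$ is specified in \cite[\S3]{owens} by its \emph{vertical band}, which lies midway along the standard diagram of $K_{p,q}$ and converts this link to an unlink. In our notation it is the level band whose move inserts $x^{-1}$ at the middle of the standard word. The next proof includes a check that the result is an unlink. It cancels dual subwords across a half twist of three strands, a device used by Brejevs \cite{brejevs}, who credits Lisca and Lecuona.

\begin{proposition}
\label{prop:Delta}
$\Delta_{p,q}=R[(p,q-p)]=R[(p,q)]$.
\end{proposition}

\begin{proof}
Write $w=xU$, and let $U^*$ be the word $U$ read backwards with $x$ and $y$ exchanged. The braid relation says that $yx^{-1}y=x^{-1}yx^{-1}$. Call this element $h$. Then $xhy=yhx=h$, so $UhU^*=h$, and therefore
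\begin{equation}
\label{eq:unlink}
(wy)\,x^{-1}\,(yU^*x)=xUhU^*x=xhx=y.
\end{equation}
Let $W=(wy)(yU^*x)$; the two factors have the same length. By \eqref{eq:unlink} we have $W=(wy)x(wy)^{-1}y$. Putting $v=wye=(p,q-p)$, we get
$$Wu=T_vu=u-pv=-\bigl(p^2,\,(pq-1)-p^2\bigr).$$
Now $W$ is a positive word in $x$ and $y$ which begins and ends with $x$, so it is the standard word $w_{P,Q}\,x$ of some $S(P,Q)$. Lemma \ref{lem:slope} gives $(P,Q)=(p^2,pq-1)$. The vertical band move thus turns $K_{p,q}$ into the plat of \eqref{eq:unlink}, which is an unlink.

The surface $\Delta_{p,q}$ is determined by this unlink and the dual band, which removes the crossing $x^{-1}$. The dual band is isotopic to the positive level band just to the left of that crossing, on the same two strands. Indeed, if we slide the level band to the middle of the crossing then the two bands have the same core. They also have the same twisting, since both turn the crossing into the trivial two-strand braid.

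Carry this level band through $wy$. Its slope becomes $v$, and by \eqref{eq:unlink} the braid to its right is $y$, which we untwist. Hence $\Delta_{p,q}=R[v]$. Since $T_uv=(p,q)$, Lemma \ref{lem:moves}(ii) completes the proof.
\end{proof}

The trivial disk $\Delta_{1,0}$ is likewise $R[(1,0)]$. Combining Proposition \ref{prop:Delta} with (B1) gives the criterion we will use:
\begin{equation}
\label{eq:crit}
\text{if $F$ has type $R[\dots,(p,q),\dots]$ then $\Delta_{p,q}\prec F$.}
\end{equation}

Next let $G(W)$ denote the pushed-in black surface of the plat of a word $W$ in $x^{\pm1}$ and $y$. In particular
$$F^\delta_{p,q}=G(wyx).$$
Removing the half-twisted bands at the letters $x^{\pm1}$ from the black surface leaves two disks, one of which is twisted by the letters $y$. By (B3), we have the following description.
\begin{enumerate}
\item[($*$)] The surface $G(W)$ is determined by the plat of the power of $y$ left after deleting the letters $x^{\pm1}$ from $W$, together with a level band of slope $e$ and sign $\varepsilon$ in place of each letter $x^\varepsilon$.
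\end{enumerate}

\begin{lemma}
\label{lem:types}
The surface $F_{-4}$ has type $R[(1,1),(-1,1)]$, and $P_-$ has type $R[(1,1)^-,(1,0)]$. Each boundary sum $\Delta_{p,q}\natural P_-$ has type $R[(p,q),u]$.
\end{lemma}

\begin{proof}
The black surface of $x^\varepsilon y^mx$ is an unknotted band with one half twist at each crossing. The half twists at $x$ and at $y$ both have the handedness of those in $G(xyx)=F_{-3}$. Thus $F_{-4}=G(xy^2x)$ and $P_-=G(x^{-1}yx)$. Describe $G(x^\varepsilon y^mx)$ by ($*$), carry the right band through $y^m$, and untwist. This shows that it has type
$$R[(1,0)^\varepsilon,(1,-m)]\mv R[(1,1)^\varepsilon,(1,1-m)],$$
which gives the first two claims.

Now add to $R[(p,q)]$ a positive level band along a component $\alpha$ of $A$, close to the right end. Push its interior off to one side of the disk $\alpha\times[0,1]$. The band and the end of this disk then form an unknotted M\"obius band, in a ball which misses the other band and the other disk. It has one half twist, of the same handedness as the one at $x$. So the effect is a boundary sum with $P_-$ at the cap $\alpha\times\{1\}$. Every component of $K_{p,q}$ contains one of the two right-hand caps, so every boundary sum arises in this way.
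\end{proof}

We finish by recalling the branched double covers. The black surface $G(w_{p,q}\,x)$ is a linear plumbing of the bands $F_{-a_i}$, and its cover is the corresponding plumbing of the bundles $V_{-a_i}$ \cite{ak,mont}. In particular the cover for $P_-$ is a punctured $\overline{\CP^2}$, and boundary sum with $P_-$ lifts to connected sum with $\overline{\CP^2}$.

The cover branched along the two disks bounded by $O$ is $S^1\times B^3$, and $\Sigma$ lifts to a Heegaard torus in its boundary on which $u$ is the meridian. A level band of slope $(p,q)$ lifts to a 2-handle attached along the $(p,q)$ curve, with framing $\pm1$ relative to the torus. This is the standard handle decomposition of $B_{p,q}$, up to orientation; see \cite[\S3.2]{lm} and the proof of \cite[Proposition 3.2]{lp}. For $\Delta_{p,q}$ the orientation is the usual one. Indeed the oriented boundary is $L(p^2,pq-1)$, which has no orientation-reversing diffeomorphism since $(pq-1)^2\not\equiv-1\pmod{p^2}$.

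\section{Embeddings via Hurwitz moves}
\label{sec:proofs}

We now prove the five theorems. By the last two paragraphs it is enough to prove the statements about surfaces.

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:three}]
Describe $F^\delta_{p,q}=G(wyx)$ by ($*$), and perform every band move except the last. This gives the plat of $wy$, with one positive band of slope $e$ at its right end. Carry this band through $wy$, which by (B2) does not change the surface. By Lemma \ref{lem:slope} its slope becomes $(p,q-p)$.

The band now lies to the left of all the other bands and crossings, so it is attached to the original unlink. Forget the other bands and untwist the remaining power of $y$. By (B1), the result $R[(p,q-p)]=\Delta_{p,q}$ is a sublevel surface of $F^\delta_{p,q}$. Theorem \ref{thm:one} is the case $q=1$, since $F^\delta_{p,1}=F_{-p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
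Let $v_n=(n,1)$. Then $T_{v_n}v_{n-2}=v_{n-2}-2v_n=-v_{n+2}$, so the first Hurwitz move gives
$$R[v_n,v_{n-2}]\mv R[v_{n+2},v_n].$$
By Lemma \ref{lem:types}, $F_{-4}$ has type $R[v_1,v_{-1}]$ and $\Delta_{2,1}\natural P_-$ has type $R[v_2,v_0]$. Hence the former has type $R[v_p,v_{p-2}]$ for every odd $p>0$, and the latter for every even $p>0$. Now apply \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $v=(p,q)$. Then $T_vu=u-pv=-(p^2,pq-1)$, so $\Delta_{p,q}\natural P_-$ has type
$$R[v,u]\mv R[(p^2,pq-1),v].$$
Now apply \eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $f_1=(1,1)$, $f_2=(1,0)$ and $f_{m+2}=f_m+f_{m+1}$, so that $f_m=(F(m),F(m-2))$ for $m\ge2$. Put $\varepsilon=(-1)^m$. The recursion gives $\det(f_m,f_{m+1})=\varepsilon$, and so
$$T_{f_{m+1}}^{\,\varepsilon}f_m=f_m+f_{m+1}=f_{m+2}.$$
The second Hurwitz move therefore gives
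$$R[f_m^{\,\varepsilon},f_{m+1}^{-\varepsilon}]\mv R[f_{m+1}^{-\varepsilon},f_{m+2}^{\,\varepsilon}].$$
By Lemma \ref{lem:types}, $P_-$ has the type on the left for $m=1$, and hence for all $m\ge1$. Take $m=2n+2$ and apply \eqref{eq:crit}.
\end{proof}

\begin{remark}
For odd $m$ the band of slope $f_m$ in the last proof is negative. Taking mirror images and branched double covers gives embeddings $B_{F(2n+1),F(2n-1)}\hookrightarrow\CP^2$, as in \cite{owens,owens2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ak} S.~Akbulut and R.~Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

\bibitem{brejevs} V.~Brejevs, \emph{On slice alternating 3-braid closures}, arXiv:2012.00577.

\bibitem{ch} A.~Casson and J.~Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem{eu} J.~D. Evans and G.~Urz\'ua, \emph{Antiflips, mutations, and unbounded symplectic embeddings of rational homology balls}, arXiv:1807.06073.

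\bibitem{fm} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{fs} R.~Fintushel and R.~Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem{kho} T.~Khodorovskiy, \emph{Smooth embeddings of rational homology balls}, arXiv:1212.4391.

\bibitem{lm} Y.~Lekili and M.~Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. \textbf{89} (2014), 571--596.

\bibitem{lp} P.~Lisca and A.~Parma, \emph{Horizontal decompositions, I}, arXiv:2205.00482.

\bibitem{mont} J.~M. Montesinos, \emph{4-manifolds, 3-fold covering spaces and ribbons}, Trans. Amer. Math. Soc. \textbf{245} (1978), 453--467.

\bibitem{owens} B.~Owens, \emph{Equivariant embeddings of rational homology balls}, Q. J. Math. \textbf{69} (2018), 1101--1121; arXiv:1707.00928.

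\bibitem{owens2} B.~Owens, \emph{Smooth, nonsymplectic embeddings of rational balls in the complex projective plane}, arXiv:1906.05913.

\bibitem{pps} H.~Park, J.~Park and D.~Shin, \emph{Smoothly embedded rational homology balls}, arXiv:1508.03724.

\bibitem{psu} H.~Park, D.~Shin and G.~Urz\'ua, \emph{Simple embeddings of rational homology balls and antiflips}, Algebr. Geom. Topol. \textbf{21} (2021), 1857--1880.

\bibitem{rudolph} L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

\bibitem{swenton} F.~Swenton, \emph{On a calculus for 2-knots and surfaces in 4-space}, J. Knot Theory Ramifications \textbf{10} (2001), 1133--1141.

\bibitem{yasuda} J.~Yasuda, \emph{A plat form presentation for surface-links}, arXiv:2105.08634.

\end{thebibliography}

\end{document}
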